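\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\vol{\operatorname{vol}}
\newcommand\R{\mathbb R}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\pos[1]{\langle #1\rangle}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\tL{\widetilde L}

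\title{Large Deviations for Multivariate Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r_n$ be the number of remaining Pareto records (maxima) among $n$
i.i.d.\ vectors with $d\ge3$ independent continuous coordinates, and let
$m_n\sim(\ln n)^{d-1}/(d-1)!$ be its mean. We find the logarithmic asymptotics
of both tails of $r_n$ at every distance from the mean that is large compared
with the standard deviation.

The lower tail is only polynomially small. For $0<x<1$ we prove
\[
\P(r_n\le xm_n)\sim C_d(x)\,(\ln n)^{\alpha}\,n^{-J_d(x)},
\]
with $C_d$, $\alpha$, and $J_d$ explicit. A single exceptional observation is
responsible, and we locate it. The upper tail is much thinner: for $x>1$,
\[
\P(r_n\ge xm_n)=\exp[-(I_d(x)+o(1))m_n],
\]
with $I_d$ positive, finite, and convex. The upper tail has the Gaussian
exponent for all moderate deviations. The lower tail loses that exponent at
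deviations of order $(\ln n)^{(d-1)^2/(2d-3)}$, and we determine the crossover.

Large deviations follow for the numbers of records set and broken in every
dimension $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Let $X^{(1)},X^{(2)},\dots$ be independent random vectors in $\R^d$, each with
independent Exponential$(1)$ coordinates. (Any other continuous marginals lead to
the same record counts.) In this paper we determine how unlikely it is to see
substantially more, or substantially fewer, Pareto records than expected among the
first $n$ of these observations.

\medskip
{\bf Notation.} We put $L:=\ln n$ and $\one:=(1,\dots,1)$, and $\gamma$ is Euler's
constant. For vectors, $z_+$ is the sum of the coordinates of $z$, and
$z\prec z'$ (``$z'$ dominates $z$'') means that $z_j<z'_j$ for all $j$. For real $a$
we put $\pos a:=\max(a,0)$, and $\pos a^0$ is the indicator of $a>0$. The letters
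$c,C$ denote positive constants that do not depend on $n$ and may change from line
to line.

\begin{definition}
A \emph{maximum} of a set of points is a member dominated by no other member. The
\emph{remaining records} at time $n$ are the maxima of $\{X^{(1)},\dots,X^{(n)}\}$,
and $r_n=r_n(d)$ is their number. Observation $X^{(i)}$ \emph{sets a record} if it
is a remaining record at time $i$. We let $R_n(d)$ count the records set through
time $n$, so that $\beta_n(d):=R_n(d)-r_n(d)$ counts those that have been
\emph{broken}.
\end{definition}

Sorting by the last coordinate shows that $r_n(d)$ and $R_n(d-1)$ have the same
law; see \cite{FN}. In particular, $r_n$ increases stochastically with $n$. Also,
$r_n(2)$ is a sum of independent Bernoulli variables, whose tails are classical.
So \emph{we fix $d\ge3$} unless we say otherwise. It is known
\cite{BS,BCHL,BDHT} that
\begin{equation}\label{known}
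m=m_n:=\E r_n\sim\frac{L^{d-1}}{(d-1)!},\qquad
\sigma^2=\sigma_n^2:=\Var r_n\sim\omega_d\,m_n,
\end{equation}
where $0<\omega_d<\infty$ and $\omega_3=1+\pi^2/3$.

To state our first result, define
\begin{equation}\label{V}
V(s):=\sum_{j=0}^d(-1)^j\binom dj\Bigl\langle1-\frac{j(1+s)}d\Bigr\rangle^{d-1},
\qquad s\ge0 .
\end{equation}
This function increases strictly from $0$ to $1$ on $[0,d-1]$
(Section~\ref{S:cover}). For $0<x<1$, let $J_d(x)$ be the solution $s$ of
$V(s)=1-x$.

\begin{theorem}[few records]\label{T:few}
Fix $0<x<1$ and let $s:=J_d(x)$.

{\rm(a)} With the constant $C_d(x)\in(0,\infty)$ given at \eqref{C},
\[
\P(r_n\le xm_n)\sim C_d(x)\,L^{\alpha}\,n^{-s},\qquad
\alpha:=\begin{cases}d-1&\text{if }s<1/(d-1),\\ d-2&\text{if }s=1/(d-1),\\
(d-1)/2&\text{if }s>1/(d-1).\end{cases}
\]

{\rm(b)} Condition on $r_n\le xm_n$, and fix $0<\eps<s$. With probability tending
to $1$, exactly one of the $n$ observations has coordinate sum greater than
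$(1+\eps)L$. That observation, divided by $L$, converges in law. The limit is
uniform on $\{y:y_+=1+s,\ \min_jy_j\ge s\}$ if $s<1/(d-1)$, and it is the point
$\frac{1+s}d\one$ otherwise.
\end{theorem}

\begin{theorem}[many records]\label{T:many}
{\rm(a)} There is a convex increasing function $I_d:(1,\infty)\to(0,\infty)$, given
at \eqref{I}, such that for each $x>1$
\[
\P(r_n\ge xm_n)=\exp[-(I_d(x)+o(1))\,m_n].
\]
It satisfies $I_d(x)\sim(x-1)^2/(2\omega_d)$ as $x\downarrow1$ and
$I_d(x)\sim x\ln x/(d-1)$ as $x\to\infty$.

{\rm(b)} If $k=k_n\le n$ are integers with $k/m_n\to\infty$, then
\[
-\ln\P(r_n\ge k)\sim\frac k{d-1}\ln\frac k{m_n}.
\]
\end{theorem}

\begin{theorem}[moderate deviations]\label{T:mod}
If $t=t_n$ satisfies $t/\sigma_n\to\infty$ and $t/m_n\to0$, then
\begin{align}
-\ln\P(r_n\ge m_n+t)&\sim\frac{t^2}{2\sigma_n^2},\label{modup}\\
-\ln\P(r_n\le m_n-t)&\sim\Phi:=\min_{0\le b\le t}
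\Bigl\{\frac{(t-b)^2}{2\sigma_n^2}+[(d-1)!\,b]^{1/(d-1)}\Bigr\}.\label{moddown}
\end{align}
\end{theorem}

\begin{remark}
(a) Let $t^*:=L^{(d-1)^2/(2d-3)}$. Then $\Phi\sim t^2/(2\sigma_n^2)$ when
$t/t^*\to0$, whereas $\Phi\sim[(d-1)!\,t]^{1/(d-1)}$ when $t/t^*\to\infty$.

(b) Since $\P(r_n=1)=n^{-(d-1)}$ and $J_d(0+)=d-1$, Theorem~\ref{T:few} also gives
$\P(r_n\le k)=n^{-(d-1)+o(1)}$ whenever $1\le k=o(m_n)$. The three theorems
therefore cover every sequence of thresholds $k\in[1,n]$ with
$|k-m_n|/\sigma_n\to\infty$.

(c) The function $I_d$ is defined through a monotone limit. We do not have a closed
form for it.
\end{remark}

The study of $r_n$ goes back to Barndorff-Nielsen and Sobel \cite{BS}. Central
limit theorems are due to Baryshnikov \cite{Bar} and to Bai, Devroye, Hwang, and
Tsai \cite{BDHT}. Bhattacharjee and Molchanov \cite{BM} sharpened the rate in the
Poisson model, and \cite{BIJM} treats growing dimension. At the far end of the
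distribution, Brightwell \cite{Bri} proved that
\begin{equation}\label{Bright}
\ln\P(r_k=k)=-\frac{k\ln k}{d-1}+O(k),
\end{equation}
and Elvey Price and Park \cite{EPP} recently showed that the remainder is
$(\text{constant}+o(1))k$. For related geometric functionals, cumulant methods
give Gaussian moderate deviations in a restricted range; see \cite{ERS}. We know
of no earlier work that finds even the order of $\ln\P(r_n\le xm_n)$ or of
$\ln\P(r_n\ge xm_n)$ for $d\ge3$.

Our starting point is Fill's study \cite{Fill} of the number of records broken by
one new record. We use the Poisson process of that paper. We also use the mechanism
behind its tail lower bound: a record with coordinate sum $L+h$ costs a factor
$e^{-h}$ in probability and breaks on the order of $h^{d-1}$ records. Several other
ingredients have precedents. Position--height coordinates, and the device of
ignoring comparisons between tiles, appear in \cite{EPP}. Sepp\"al\"ainen and
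Yukich \cite{SY} derive large deviations from near-additivity. Minimizations like
\eqref{moddown} occur for sums with stretched-exponential tails \cite{Nag} and for
droplets at phase coexistence \cite{BCK}. Replacing overlapping homothets by one
larger homothet is a familiar step in covering problems; compare \cite{ABG}.

Section~\ref{S:informal} explains the results informally. Section~\ref{S:poisson}
approximates $r_n$ by sums of local variables, and Section~\ref{S:cover} solves the
covering problem that determines $J_d$. The three theorems are proved in
Sections~\ref{S:few}--\ref{S:many}. Section~\ref{S:broken} treats $R_n$ and
$\beta_n$ and writes out the case of bivariate records.

\section{Informal proof of the main theorems}\label{S:informal}

Most remaining records lie within bounded distance of the simplex
$\{y\succ0:y_+=L\}$. They are spread over it with constant density and weak
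dependence. To obtain many more of them, one must alter the sample over a fixed
fraction of this simplex. The cost, in the exponent, is proportional to the volume
of the simplex, and hence to $m_n$.

Removing records is far cheaper. An observation with coordinate sum $(1+s)L$ is
present with probability $n^{-s+o(1)}$. It dominates an oppositely oriented simplex
of relative size $s$ and eliminates the records there. Several such observations
have probability $n^{-\sum s_i+o(1)}$. So we must cover a fraction $1-x$ of a
simplex by inverted copies of least total size. We shall see that one centered copy
is best, and that it covers the fraction $V(s)$. If $s<1/(d-1)$, this copy fits
inside with room to move, which accounts for the larger power of $L$ in
Theorem~\ref{T:few}. In \eqref{moddown}, one observation eliminates $b$ records and
a Gaussian fluctuation supplies the remaining deficit $t-b$.

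\section{The Poisson model}\label{S:poisson}

\subsection{Coordinates and de-Poissonization}
Let $H:=\{w\in\R^d:w_+=0\}$. Volumes and (half-open) cubes in $H$ refer to the
first $d-1$ coordinates. We write $z=u+(h/d)\one$ with $u\in H$ as $z=(u,h)$, and we
call $u$ the \emph{position} and $h=z_+$ the \emph{height} of $z$. Then
$\dd z=\dd u\dd h$. For $w\in H$ put $\|w\|:=d\max_jw_j$. This is subadditive and
positively homogeneous, but not symmetric. Its unit ball $B:=\{\|w\|\le1\}$ is a
simplex of volume $1/(d-1)!$, and
\begin{equation}\label{dom}
(u,h)\prec(u',h')\iff\|u-u'\|<h'-h .
\end{equation}
Put $\Delta_b:=-bB$ and $c_0:=d(d-1)$. (Dilates by negative $b$ are taken to be
empty, both here and in $u+bB$.) Any two points of a cube of side $\ell$ satisfy
$\|u-u'\|\le c_0\ell$.

Let $\eta$ be a Poisson process on $\R^d$ with intensity
$\nu(\mathrm dz)=e^{-h}\dd u\dd h$, and let $W:=\{z:z\succ(0,-L)\}$. The section of
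$W$ at height $h$ is the interior of $\Delta_{L+h}$. Hence $\nu(W)=n$ and
\begin{equation}\label{mass}
\nu(W\cap\{h>g\})\le C(L+\pos g)^{d-1}e^{-g},\qquad g\in\R .
\end{equation}
We translate all observations by $-(L/d)\one$. Then $\eta\cap W$ is a sample of
Poisson$(n)$ size.

For Borel $U\subseteq W$, let $\rho(U)$ be the number of maxima of $\eta$ lying in
$U$, and put $\rho:=\rho(W)$. Everything that dominates a point of $W$ is in $W$, so
$\rho$ is the number of maxima of the Poisson sample. The set of points dominating
$(u,h)$ has mass $e^{-h}$. By the Mecke equation \cite[Theorem~4.1]{LP}, the maxima
of $\eta$ therefore have mean measure
\begin{equation}\label{mean}
\dd u\times\P(G\in\mathrm dh),\qquad G\text{ standard Gumbel},\quad\E G=\gamma .
\end{equation}

\begin{lemma}\label{L:depois}
{\rm(i)} Consider an event determined by the number of maxima together with the
sample points of height greater than $-L/5$. Its probability $p$ for a sample of
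size $n$ and its probability $p'$ for the Poisson sample satisfy
\[
p=(1+O(n^{-1/2}))\,p'+O(\exp(-n^{1/6})).
\]

{\rm(ii)} $\E\rho=m+o(1)$ and $\Var\rho=\sigma^2+o(1)$.

{\rm(iii)} $\P(r_n\ge k)\le C\P(\rho\ge k)$ for all $k$.
\end{lemma}

\begin{proof}
Let $W':=W\cap\{h>-L/5\}$, so that $\nu(W')=o(n^{1/4})$. In either model, the
expected number of maxima outside $W'$ is at most $n\exp(-n^{1/5}/2)$. The
probability of more than $n^{1/4}$ points in $W'$ is at most $\exp(-n^{1/4})$ for
large $n$. Off these two exceptional events, the number of maxima is determined by
the points in $W'$. Given their number $j$, those points have the same law in both
models. For $j\le n^{1/4}$, the probabilities of $j$ under
Binomial$(n,\nu(W')/n)$ and Poisson$(\nu(W'))$ have ratio $1+O(n^{-1/2})$. This
proves (i).

The same comparison applies to the first two moments, which are polynomial in $L$
by \eqref{known}. The exceptional events are negligible by Cauchy--Schwarz, since
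both counts have fourth moment $O(n^4)$. This proves (ii). For (iii), stochastic
monotonicity gives $\P(\rho\ge k)\ge\P(\mathrm{Poisson}(n)\ge n)\P(r_n\ge k)$.
\end{proof}

Except in Theorem~\ref{T:many}(b), all the asserted probabilities are at least
$\exp(-L^C)$. With that exception, it suffices to prove our theorems for the
Poisson sample.

\subsection{Columns}
For a cube $Q\subset H$, let $M(Q)$ be the number of maxima of the column
$\eta\cap(Q\times\R)$. Disjoint columns are independent, and the law of $M(Q)$ is
translation invariant. A maximum of a set is also a maximum of every subset
containing it. So $M(Q)$ bounds the number of maxima of $\eta$ with position in $Q$,
and $M$ is subadditive when a cube is divided into subcubes.

\begin{lemma}\label{L:column}
If $Q$ has side $\ell$, then $\P(M(Q)>k)\le(c_0\ell)^k$ for $k=0,1,\dots$.
Moreover, $\E e^{\theta M(Q)}<\infty$ for every cube $Q$ and every $\theta$.
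\end{lemma}

\begin{proof}
Let $h_1>h_2>\cdots$ be the heights in the column. The numbers
$\Gamma_j:=\vol(Q)e^{-h_j}$ are the arrival times of a unit-rate Poisson process. By
\eqref{dom}, the top point dominates every point of the column below height
$h_1-c_0\ell$. So $M(Q)>k$ forces $\Gamma_1/\Gamma_{k+1}\ge e^{-c_0\ell}$. For
$k\ge1$ this ratio is distributed as the least of $k$ uniform variables, so the
event has probability $(1-e^{-c_0\ell})^k\le(c_0\ell)^k$. For the second assertion,
divide $Q$ into cubes of side less than $e^{-\theta}/c_0$ and use subadditivity and
independence.
\end{proof}

\subsection{Local approximation}
Divide $H$ into unit cubes $Q_a$, $a\in\mathbb Z^{d-1}$, called \emph{cells}, and put
$M_a:=M(Q_a)$. Let $T\ge T_0$ be a parameter, where $T_0$ is a large constant. Points
of height greater than $T$ are called \emph{high}.

Call $a$ \emph{bad} if $M_a>T$ or if some maximum of the column over $Q_a$ has height
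outside $[-\sqrt T,T]$. The top point of that column is high with probability at
most $e^{-T}$. A column maximum below $-\sqrt T$ requires the top point to be below
$c_0-\sqrt T$, which has probability $\exp(-e^{\sqrt T-c_0})$. With
Lemma~\ref{L:column} we get $\P(a\text{ bad})\le Ce^{-T}$. Let $Z_a:=M_a$ if $a$ is
bad and $Z_a:=0$ otherwise. By Cauchy--Schwarz,
\begin{equation}\label{Za}
\E e^{\theta Z_a}\le1+C_\theta e^{-T/2},\qquad\theta\ge0 .
\end{equation}

For $U\subseteq W$ define
\[
\xi_a(U):=\min\bigl\{T,\ \#\{\text{maxima of }\eta\cap\{h\le T\}\text{ lying in }
U\cap(Q_a\times[-\sqrt T,T])\}\bigr\}.
\]
By \eqref{dom}, $\xi_a(U)$ depends only on the points with height in $[-\sqrt T,T]$
and position within distance $CT$ of $Q_a$. So these variables have a dependency
graph of degree $O(T^{d-1})$, and they are independent of the high points.

Now suppose $T\le L$, and let $\cA$ index the cells that meet $\Delta_{2L}$. Put
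$Y_A(U):=\sum_{a\in A}\xi_a(U)$ for $A\subseteq\cA$, and $Y(U):=Y_{\cA}(U)$. The
\emph{shadow} $\cS$ is the set of $a\in\cA$ for which some location in
$W\cap(Q_a\times[-\sqrt T,T])$ is dominated by a high point of $\eta$. Let $Z$ be
$\sum_{a\in\cA}Z_a$ plus the number of points of $\eta\cap W$ positioned outside the
cells of $\cA$. The latter points have height greater than $L$.

A point counted by $\xi_a(U)$ with $a\notin\cS$ is a maximum of $\eta$. Conversely,
if $a$ is not bad, then $\xi_a(U)$ is at least the number of maxima of $\eta$ in
$U\cap(Q_a\times\R)$. Together with \eqref{mass} and \eqref{Za}, this gives
\begin{equation}\label{sandwich}
Y_{\cA\setminus\cS}(U)\le\rho(U)\le Y(U)+Z,\qquad
\ln\E e^{Z}\le CL^{d-1}e^{-T/2}.
\end{equation}

\begin{lemma}\label{L:local}
The following hold uniformly for $T_0\le T\le L$, $U\subseteq W$, and deterministic
$A\subseteq\cA$.

{\rm(i)} $\E\xi_a(U)\le1+Ce^{-cT}$ and $|\E Y(U)-\E\rho(U)|\le CL^{d-1}e^{-cT}$.

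{\rm(ii)} $\Var Y_A(U)\le C|A|$ and $\Var[Y(U)-\rho(U)]\le CL^{d-1}e^{-cT}$.

{\rm(iii)} If $|\theta|\le cT^{-d}$, then $Y_A=Y_A(U)$ satisfies
\[
\ln\E e^{\theta(Y_A-\E Y_A)}=\tfrac12\theta^2\Var Y_A
+O(|\theta|^3T^{2d+1}L^{d-1}).
\]
\end{lemma}

\begin{proof}
Write $\xi_a^T$ for $\xi_a(U)$, and put $\zeta_a:=\rho(U\cap(Q_a\times\R))$. The two
agree unless $a$ is bad or a high point dominates some location in
$Q_a\times[-\sqrt T,\infty)$. The second event has probability at most
$C\int_T^\infty h^{d-1}e^{-h}\dd h$. Since $|\xi_a^T-\zeta_a|\le T+M_a$,
Cauchy--Schwarz gives $\E(\xi_a^T-\zeta_a)^2\le Ce^{-cT}$ for all $T\ge T_0$. Also
$\E\zeta_a\le1$ by \eqref{mean}. The part of $\rho(U)$ outside the cells of $\cA$ is
bounded by a Poisson variable of mean $O(L^{d-1}e^{-L})$. This proves (i).

The variables $\xi_a^{2T}-\xi_a^T$ have a dependency graph of degree $O(T^{d-1})$.
So their sum over $A$ has variance at most $C|A|T^{d-1}e^{-cT}$. Telescoping over
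$T,2T,4T,\dots$ and adding standard deviations, we find
$\Var\sum_{a\in A}(\zeta_a-\xi_a^T)\le C|A|e^{-cT}$. Taking $T=T_0$ shows that
$\Var\sum_{a\in A}\zeta_a\le C|A|$, and (ii) follows.

For (iii) we use the cumulant bound of F\'eray, M\'eliot, and Nikeghbali
\cite[Chapter~9]{FMN}. It concerns a sum of $N$ variables, each bounded by $T$ in
absolute value, with a dependency graph whose degrees are less than $D$. The $r$th
cumulant of such a sum is at most $2^{r-1}r^{r-2}ND^{r-1}T^r$ in absolute value.
When $2eDT|\theta|\le1/2$, the cumulant series therefore converges, and its terms
with $r\ge3$ sum to $O(ND^2T^3|\theta|^3)$. Here $N=O(L^{d-1})$ and $D=O(T^{d-1})$.
\end{proof}

Suppose that $\Var Y(U)\sim\sigma^2$, $w/\sigma\to\infty$, and
$wT^{2d+1}/\sigma^2\to0$. Apply (iii) with $\theta$ an arbitrary fixed multiple of
$w/\sigma^2$. The G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} then gives, for
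either sign,
\begin{equation}\label{gauss}
-\ln\P\bigl(\pm[Y(U)-\E Y(U)]\ge w\bigr)\sim w^2/(2\sigma^2).
\end{equation}

For lower tails we always take $T=L^{1/(10d)}$. The error terms
$L^{d-1}e^{-cT}$ above are then $o(1)$.

\begin{lemma}\label{L:shadow}
Let $T=L^{1/(10d)}$. Let $(u_i,h_i)$ be the high points of $\eta\cap W$, and put
$S:=\sum_ih_i$. The following hold uniformly in $U$, in $A$, and in the
configuration of high points.

{\rm(i)} $\E e^{\theta S}\to1$ for each fixed $0\le\theta<1$.

{\rm(ii)} If $|\theta|\le L^{-1/4}$, then
\[
\ln\E e^{\theta(Y_A-\E Y_A)}=\tfrac12\theta^2[\Var Y_A+o(L^{d-1})]
\le C\theta^2L^{d-1}.
\]

{\rm(iii)} There are deterministic $\lambda\to1$ and $L'\sim L$ such that, given the
high points, the mean of $Y_{\cA\setminus\cS}(U)$ is at least
\[
\E\rho(U)-o(1)-(1+o(1))\vol\Bigl(\Delta_{L'}\cap\bigcup_i(u_i+\lambda h_iB)\Bigr).
\]
Also $|\cS|\le C\sum_ih_i^{d-1}$.
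\end{lemma}

\begin{proof}
For (i), $\ln\E e^{\theta S}=\int_{W\cap\{h>T\}}(e^{\theta h}-1)\dd\nu\to0$. Part
(ii) follows from Lemma~\ref{L:local}, because $T^{2d+1}=o(L^{1/4})$. For (iii),
\eqref{dom} shows that each cell of the shadow lies in some
$u_i+(h_i+\sqrt T+c_0)B$. Take $\lambda:=1+(\sqrt T+c_0)/T$. A cell on which
$\xi_a(U)$ can be nonzero lies in $\Delta_{L'}$, where $L':=L+T+c_0$. Now apply
Lemma~\ref{L:local}(i).
\end{proof}

\section{Covering a simplex by inverted copies}\label{S:cover}

Let $\Delta:=\Delta_1=-B$. We call $u+sB$ a \emph{copy of size} $s$. It covers the
fraction
\[
v(u,s):=(d-1)!\vol(\Delta\cap(u+sB))
\]
of $\Delta$. Translating by $\frac1d\one$ turns this intersection into the slice at
coordinate sum $1$ of the box $\prod_j[0,y_j]$, where $y:=u+\frac{1+s}d\one$. So for
$y\succ0$, inclusion--exclusion gives
\begin{equation}\label{v}
v(u,s)=\sum_{A\subseteq\{1,\dots,d\}}(-1)^{|A|}
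\Bigl\langle1-\sum_{j\in A}y_j\Bigr\rangle^{d-1}.
\end{equation}
In particular $v(0,s)=V(s)$, and $v$ is continuously differentiable where it is
positive.

The set $\{(w,u,s):w\in\Delta,\ \|w-u\|\le s\}$ is convex. By the Brunn--Minkowski
inequality, $v^{1/(d-1)}$ is therefore concave on the convex set $\{v>0\}$. Since
$V(s)=1$ precisely when $s\ge d-1$, it follows that $V'>0$ on $(0,d-1)$. Next, $v$ is
invariant under permutations of the coordinates of $u$, and the average of these
permutations of $u$ is $0$. By concavity,
\begin{equation}\label{slide}
v(\tau u,s)\text{ is nonincreasing in }\tau\in[0,1].
\end{equation}
We also note that $u+sB\subseteq\Delta$ precisely when $s\le1/(d-1)$ and
$u\in\Delta_{1-(d-1)s}$. In that case $v(u,s)=V(s)=s^{d-1}$.

\begin{proposition}\label{P:cover}
{\rm(a)} A countable family of copies with sizes $s_i$ covers a fraction at most
$V(\sum_is_i)$ of $\Delta$.

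{\rm(b)} Given $0<s<d-1$ and $\eps>0$, there is $\delta>0$ such that every finite
family with $\sum_is_i\le s+\delta$ and $\max_is_i\le s-\eps$ covers a fraction at
most $V(s)-\delta$.
\end{proposition}

\begin{proof}
For $z=(u,s)$, the copy $u+sB$ equals $K(z):=\{w\in H:w_j\le z_j\text{ for all }j\}$.
Thus $K(z)\cap K(z')=K(z\wedge z')$, which is nonempty precisely when
$(z\wedge z')_+\ge0$. In that case the two copies can be \emph{merged} into
$K(z\vee z')$. This copy contains both and has size
\begin{equation}\label{merge}
z_++z'_+-(z\wedge z')_+\le z_++z'_+ .
\end{equation}

(a) It suffices to treat finite families, and we use induction on the number of
members. For one member use \eqref{slide}. For two or more, \emph{slide} the family:
replace every $u_i$ by $\tau u_i$, and decrease $\tau$ from $1$ until two members
first intersect. This happens at $\tau=0$ at the latest. While the members are
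disjoint, the covered fraction is $\sum_iv(\tau u_i,s_i)$. By \eqref{slide} and
continuity, sliding does not decrease the covered fraction. Now merge two
intersecting members and apply the induction hypothesis.

(b) Call a family of copies of positive size \emph{extremal} if its total size is at
most $s$ and it covers a fraction at least $V(s)$. By (a), an extremal family has
total size exactly $s$, and no proper subfamily is extremal.

Suppose that (b) fails, and take counterexamples with $\delta\to0$. Discard the
members that miss $\Delta$, and list the others in order of decreasing size. Along a
subsequence, the $i$th member converges for every $i$. The members after the $j$th
have total volume $O(j^{-(d-2)})$, uniformly in the family. So the limiting members
of positive size form an extremal family. Their sizes are at most $s-\eps$, so there
are at least two of them.

This family is finite. Otherwise we could remove a tail of arbitrarily small total
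size $\tau>0$. That would reduce the covered fraction by at most $\tau^{d-1}$, while
by (a) the reduction is at least $V(s)-V(s-\tau)\ge c\tau$.

Sliding and merging preserve extremality. We therefore reach an extremal pair
$K(z),K(z')$ of intersecting copies, whose merger is also extremal. By
\eqref{merge}, $(z\wedge z')_+=0$, so the two copies meet in a single point. They
cover the convex body $\Delta\cap K(z\vee z')$ up to a null set, and hence entirely,
since they are closed. That body has dimension $d-1\ge2$, so it remains connected
when one point is removed. It thus lies in one of the two copies. Then this copy
alone is extremal, a contradiction.
\end{proof}

\section{Few records: proof of Theorem~\ref{T:few}}\label{S:few}

Fix $x$, and let $s=J_d(x)$, $T=L^{1/(10d)}$, and $\cE:=\{\rho\le xm\}$. Fix also
$0<\eps<s/3$, to be chosen small.

\subsection{Reduction to one exceptional point}
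Let $\cF$ be the event that exactly one point of $\eta\cap W$ has height greater than
$2\eps L$, and that its height $h$ satisfies $|h-sL|<\eps L$.

\begin{lemma}\label{L:one}
$\P(\cE\setminus\cF)=O(n^{-s-c})$ for some $c>0$.
\end{lemma}

\begin{proof}
By \eqref{mass}, a point of $W$ with height at least $(s+\eps)L$ occurs with
probability at most $n^{-s-\eps+o(1)}$. The same bound holds for a point above
$(s-\eps)L$ together with a second point above $2\eps L$. It remains to bound the
probability that $\cE$ occurs and all heights in $W$ are at most $(s-\eps)L$.

Take $\delta$ from Proposition~\ref{P:cover}(b), with $\eps/2$ in place of $\eps$. By
Lemma~\ref{L:shadow}(i), $\P(S>(s+\delta/2)L)=O(n^{-s-\delta/4})$. So condition on
high points with $S\le(s+\delta/2)L$ and all heights at most $(s-\eps)L$. Apply the
proposition to the copies in Lemma~\ref{L:shadow}(iii), scaled by $1/L'$. For large
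$n$, it shows that $Y_{\cA\setminus\cS}(W)$ has conditional mean at least
$(x+\delta/2)m$. Now use \eqref{sandwich} and Chernoff's bound, taking
$\theta=-L^{-1/4}$ in Lemma~\ref{L:shadow}(ii). The conditional probability of $\cE$
is at most $\exp(-cL^{d-5/4})$, which is smaller than every power of $1/n$.
\end{proof}

Call $z=(u,h)\in W$ \emph{admissible} if $|h-sL|<\eps L$. For such $z$ put
$U_z:=\{z'\in W:z'\not\prec z\}$. Let $\rho'(U_z)$ be the number of maxima of
$\eta\cap\{h\le2\eps L\}$ that lie in $U_z$. Define
$q(z):=\P(1+\rho'(U_z)\le xm)$ for admissible $z$, and $q(z):=0$ otherwise. Since
$\nu(W\cap\{h>2\eps L\})\to0$, we have
\begin{equation}\label{EF}
\P(\cE\cap\cF)=(1+o(1))\int q\dd\nu .
\end{equation}

\subsection{The effect of the exceptional point}
By \eqref{mean}, $\E\rho(U_z)=\E\rho-\E f(G)$, where
\[
f(g):=\vol\bigl(\Delta_{L+g}\cap(u+(h-g)B)\bigr)
=\frac1{(d-1)!}\sum_A(-1)^{|A|}\Bigl\langle L+g-\sum_{j\in A}y_j\Bigr\rangle^{d-1}
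\]
and now $y:=z+(L/d)\one\succ0$. The derivative $f'$ is locally Lipschitz, and
$|f''(g)|\le C(L+|g|)^{d-3}$ almost everywhere. Taylor's formula at $\gamma=\E G$
gives $\E f(G)=f(\gamma)+O(L^{d-3})$. In the same way, with $\tL:=L+\gamma$, we have
$\E\rho=\tL^{d-1}/(d-1)!+O(L^{d-3})$. Put
\[
\bar u:=u/\tL,\qquad\bar s:=(h-\gamma)/\tL,\qquad
D(z):=L\,[1-x-v(\bar u,\bar s)].
\]
Then, uniformly for admissible $z$,
\begin{equation}\label{D}
\E Y(U_z)-xm=\frac mL\,[D(z)+O(1/L)].
\end{equation}

\begin{lemma}\label{L:q}
{\rm(i)} Given $p>0$, if $\eps$ is small enough, then $q(z)\le Ce^{-pD(z)}$ for all
admissible $z$ and all large $n$.

{\rm(ii)} Let $N$ be standard normal. Put $\varsigma:=(2x\omega_3)^{1/2}$ if $d=3$,
and $\varsigma:=0$ if $d\ge4$. If $z=z_n$ is admissible and $D(z)$ tends to a finite
limit $D\ne0$, then $q(z)\to\P(D+\varsigma N\le0)$.
\end{lemma}

\begin{proof}
(i) We may assume that $D=D(z)\ge1$. Condition on the high points of height at most
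$2\eps L$, and let $\cS$ be their shadow. As in \eqref{sandwich},
$\rho'(U_z)\ge Y_{\cA\setminus\cS}(U_z)$. By Lemma~\ref{L:shadow}(iii),
$|\cS|\le C(\eps L)^{d-2}S$. So by \eqref{D} and Lemma~\ref{L:local}(i), the
conditional mean of $Y_{\cA\setminus\cS}(U_z)$ exceeds $xm$ by at least
\[
\frac mL\bigl(\tfrac34D-C_1\eps^{d-2}S\bigr),
\]
where $C_1$ does not depend on $\eps$. For small $\eps$, Lemma~\ref{L:shadow}(i)
gives $\P(C_1\eps^{d-2}S>D/4)\le2e^{-pD}$. Off that event, apply Chernoff's bound
with $\theta=-2pL/m$. It bounds the conditional probability in question by
$\exp(-pD+Cp^2L^{3-d})\le Ce^{-pD}$.

(ii) With probability $1-o(1)$, there is no high point in $W$ and $Z=0$. In that case
$\rho'(U_z)=Y(U_z)$. If $d\ge4$, then $\Var Y(U_z)=O(L^{d-1})=o((m/L)^2)$, and
\eqref{D} and Chebyshev's inequality finish the proof.

Let $d=3$. The variables $\xi_a(U_z)$ with $Q_a\times[-\sqrt T,T]\subseteq U_z$ are
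part of a stationary field, obtained by dropping the restriction to $U$ in the
definition of $\xi_a$. Let $\omega(T)$ be the sum over all lags of the covariances of
this field. Consider the polygonal region $\Pi:=\Delta_L\setminus(u+hB)$. Only
$O(TL)$ cells lie within distance $CT$ of the sides of the two triangles, and each of
them contributes $O(T^4)$ to $\Var Y(U_z)$. Every other cell contributes $\omega(T)$
if it lies in $\Pi$, and $0$ otherwise. Hence
\[
\Var Y(U_z)=\omega(T)\vol(\Pi)+O(T^5L).
\]
The same computation for $W$, compared with Lemma~\ref{L:local}(ii) and
\eqref{known}, shows that $\omega(T)\to\omega_3$. Since $D(z)$ is bounded,
$\vol(\Pi)\sim xm$. Thus $(L/m)^2\Var Y(U_z)\to2x\omega_3$. By
Lemma~\ref{L:shadow}(ii), the moment generating function of
$(L/m)[Y(U_z)-\E Y(U_z)]$ converges to that of $\varsigma N$. Now use \eqref{D}.
\end{proof}

\subsection{Integration over the exceptional point}
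For $u\in H$, let $\psi(u)$ be the least $s'$ with $v(u,s')\ge1-x$. By
Section~\ref{S:cover}, $\psi$ is convex and has minimum value $\psi(0)=s$. It grows
at least linearly at infinity. So $\cK:=\{u:\psi(u)=s\}$ is compact.

The points $\bar u$ arising from admissible $z$ lie in a bounded set that does not
depend on $\eps$. For $u$ in this set,
\begin{equation}\label{slope}
1-x-v(u,s')\ge c_1(\psi(u)-s'),\qquad0\le s'\le\psi(u),
\end{equation}
with $c_1>0$ independent of $\eps$. To see this, let
$\phi(s'):=v(u,s')^{1/(d-1)}$ and $a:=\phi(\psi(u))=(1-x)^{1/(d-1)}$. The function
$\phi$ is concave where it is positive, and it equals $1$ from some uniform constant
$C_2$ onward. Hence $a-\phi(s')\ge\min(a,1-a)(\psi(u)-s')/C_2$. Finally,
$a^{d-1}-\phi^{d-1}\ge a^{d-2}(a-\phi)$.

Change variables from $z$ to $\bar u$ and $j:=\tL(\psi(\bar u)-\bar s)$. This gives
\begin{equation}\label{change}
\int q\dd\nu=e^{-\gamma}\tL^{d-1}\int_He^{-\tL\psi(\bar u)}
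\Bigl[\int_\R e^jq(z)\dd j\Bigr]\dd\bar u .
\end{equation}
Choose $\eps$ so that Lemma~\ref{L:q}(i) holds with $p=4/c_1$. By \eqref{slope},
$q(z)\le Ce^{-2j}$ for $j\ge0$. Thus $e^jq(z)\le Ce^{-|j|}$ for all $j$.

Suppose that $\bar u\to u^*\in\cK$ and that $j\neq0$ is fixed. Then $z$ is eventually
admissible. The inequality $v(u^*,\cdot)\le V$ is an equality at $s$, so
$\partial_sv(u^*,s)=V'(s)$. Hence $D(z)\to jV'(s)$. By Lemma~\ref{L:q}(ii) and
dominated convergence, the inner integral in \eqref{change} tends to
\[
\kappa:=\int_\R e^j\P(jV'(s)+\varsigma N\le0)\dd j=
\begin{cases}\exp[x\omega_3/V'(s)^2]&\text{if }d=3,\\1&\text{if }d\ge4.\end{cases}
\]
The inner integral is uniformly bounded, and the probability measures proportional to
$e^{-\tL\psi(u)}\dd u$ concentrate on $\cK$. Therefore
\begin{equation}\label{laplace}
\P(\cE\cap\cF)\sim\kappa\,e^{-\gamma(1+s)}\,n^{-s}L^{d-1}
\int_He^{-\tL(\psi(u)-s)}\dd u .
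\end{equation}
We evaluate the last integral by Laplace's method. In each of three cases, convexity
of $\psi$ provides the required domination.

\smallskip\noindent\emph{Case 1: $s<1/(d-1)$.}
Here $\cK=\Delta_{1-(d-1)s}$, and the integral tends to $\vol(\cK)$.

\smallskip\noindent\emph{Case 2: $s=1/(d-1)$.}
For $(u,s')$ near $(0,s)$, the copy $u+s'B$ protrudes from $\Delta$ in at most $d$
disjoint small simplices, and
\[
v(u,s')=(s')^{d-1}-\sum_j\bigl\langle\tfrac{d-1}d(s'-s)-u_j\bigr\rangle^{d-1}.
\]
Let $|u|$ denote Euclidean length. Convexity gives $\psi(u)-s=O(|u|)$, and the
display improves this to $O(|u|^{d-1})$. It then yields
$\psi(u)-s\sim(d-1)^{d-3}\sum_j\pos{-u_j}^{d-1}$ as $u\to0$. So $\cK=\{0\}$, and the
integral is asymptotic to $L^{-1}$ times
\[
\Theta_d:=\int_H\exp\Bigl[-(d-1)^{d-3}\sum_j\pos{-u_j}^{d-1}\Bigr]\dd u<\infty .
\]

\smallskip\noindent\emph{Case 3: $s>1/(d-1)$.}
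Put $\tau:=(1+s)/d\in(1/(d-1),1)$. By \eqref{v}, $v$ is twice continuously
differentiable near $(0,s)$. (For $d=3$ this holds because no subset sum in \eqref{v}
equals $1$.) By symmetry, its gradient in $u\in H$ vanishes at $u=0$. Its Hessian
there is $-\chi$ times the identity, where, in the variables $y_j$ of \eqref{v},
\[
\chi:=\partial_1\partial_2v-\partial_1^2v
=(d-1)(d-2)\sum_{j=0}^{d-2}(-1)^j\binom{d-2}j\pos{1-(j+1)\tau}^{d-3}.
\]
This is $(d-1)!$ times the value at $1-\tau$ of the $(d-2)$-fold convolution of the
indicator of $[0,\tau]$. It is positive because $0<1-\tau<(d-2)\tau$. So
$\psi(u)-s\sim\chi|u|^2/(2V'(s))$ and $\cK=\{0\}$. In the first $d-1$ coordinates the
form $|u|^2$ has determinant $d$. The integral is therefore asymptotic to
$d^{-1/2}[2\pi V'(s)/(\chi L)]^{(d-1)/2}$.

\smallskip
Combining these cases with Lemma~\ref{L:one} proves part (a), with
\begin{equation}\label{C}
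C_d(x):=\kappa\,e^{-\gamma(1+s)}\times
\begin{cases}
[1-(d-1)s]^{d-1}/(d-1)!&\text{if }s<1/(d-1),\\
\Theta_d&\text{if }s=1/(d-1),\\
d^{-1/2}[2\pi V'(s)/\chi]^{(d-1)/2}&\text{if }s>1/(d-1).
\end{cases}
\end{equation}

Part (a) and Lemma~\ref{L:one} show that $\P(\cF\mid\cE)\to1$ for every small $\eps$.
This gives the uniqueness in part (b), and it shows that $\bar s\to s$ in conditional
probability. Restricting the outer integral in \eqref{change} to subsets of $H$ shows
that $\bar u$ is asymptotically uniform on $\cK$ in Case~1, and that it tends to $0$
in the other cases. The original observation is $z+(L/d)\one$, so part (b) follows.
\qed

\section{Moderate deviations: proof of Theorem~\ref{T:mod}}\label{S:mod}

\subsection{Upper tail}
Put $\theta:=t/\sigma^2\to0$ and take $T:=\theta^{-1/(10d)}$. Then $T\to\infty$,
$T\le L$, and $\theta T^{2d+1}\to0$. Moreover, $L^{d-1}e^{-cT}=o(t^2/\sigma^2)$ and
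$t^2/\sigma^2=o(t)$. By Lemma~\ref{L:local}, $Y:=Y(W)$ has mean $m+o(t)$ and variance
$(1+o(1))\sigma^2$. For fixed small $\eps>0$ and large $n$, \eqref{sandwich} gives
\[
\P(\rho\ge m+t)\le\P(Y-\E Y\ge(1-2\eps)t)+e^{-\eps t+o(t)}.
\]
The event that $W$ contains no high point is independent of $Y$, and on it
$\rho\ge Y$. So \eqref{mass} gives
\[
\P(\rho\ge m+t)\ge\exp(-CL^{d-1}e^{-T})\,\P(Y-\E Y\ge(1+\eps)t).
\]
Apply \eqref{gauss} and let $\eps\downarrow0$ to obtain \eqref{modup}.

\subsection{Lower tail}
Take $T=L^{1/(10d)}$. Note that $\Phi$ is the minimum of
\[
\phi(w,b):=w^2/(2\sigma^2)+[(d-1)!\,b]^{1/(d-1)}
\]
over $w,b\ge0$ with $w+b\ge t$. Also
$\phi(\lambda w,\lambda b)\le\lambda^2\phi(w,b)$ for $\lambda\ge1$. We have
$\Phi\to\infty$ and $\Phi\le Ct^{1/(d-1)}$, so $\Phi=o(L)$ and $\Phi=o(t)$. In
particular, $\sqrt\Phi/\sigma=o(L^{-1/2})$.

\smallskip\noindent\emph{Upper bound.}
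Condition on the high points, and suppose first that $S\le\Phi$. The estimates below
are uniform over such configurations. We have $|\cS|\le CS^{d-1}=o(L^{d-1})$. By
Lemma~\ref{L:local}(ii), $Y':=Y_{\cA\setminus\cS}(W)$ has conditional variance
$(1+o(1))\sigma^2$.

Let $w$ be the positive part of the amount by which the conditional mean of $Y'$
exceeds $m-t$, and let $b:=S^{d-1}/(d-1)!$. Since $\sum_ih_i^{d-1}\le S^{d-1}$,
Lemma~\ref{L:shadow}(iii) gives $w+b\ge(1-o(1))t$. Hence
\[
w^2/(2\sigma^2)+S=\phi(w,b)\ge(1-o(1))\Phi .
\]
Put $w_1:=\min(w,\sigma\sqrt{2\Phi})$, and use Chernoff's bound with
$\theta=-w_1/\sigma^2$ in Lemma~\ref{L:shadow}(ii). The conditional probability that
$\rho\le m-t$ is at most $\exp[-(1-o(1))w_1^2/(2\sigma^2)]$. For fixed $\eps>0$ and
large $n$, that probability is therefore at most
\[
\exp\{-(1-\eps)[(1-\eps)\Phi-S]\}.
\]
This bound is trivially true when $S>\Phi$. Taking expectations and using
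Lemma~\ref{L:shadow}(i), we get $\P(\rho\le m-t)\le2\exp[-(1-\eps)^2\Phi]$.

\smallskip\noindent\emph{Lower bound.}
Let $(w,b)$ attain the minimum, so that $w+b=t$. Fix $0<\eps<1$ and put
$\lambda:=(1+\eps)/(1-\eps)$. Define $w':=\max(\lambda w,\sigma\Phi^{1/4})$. Define
$b':=\lambda b$ if $b\ge\eps t$, and $b':=0$ otherwise. Then
\[
w'+b'\ge(1+\eps)t,\qquad\phi(w',b')\le(\lambda^2+o(1))\Phi .
\]
Let $h_0:=[(d-1)!\,b']^{1/(d-1)}$. If $b'=0$, let $U:=W$ and let $\cF_0$ be the sure
event. Otherwise $cL^{1/2}\le h_0=o(L)$. In that case let
$U:=\{z\in W:z\not\prec(0,h_0)\}$, and let $\cF_0$ be the event that some point of
$\eta$ dominates $(0,h_0)$.

In either case $\P(\cF_0)\ge e^{-h_0}/2$. The event $\cF_0$ depends only on high
points, so it is independent of $Y(U)$. On $\cF_0$ we have $\rho=\rho(U)$. By
\eqref{mean} and Lemma~\ref{L:local}(i), $\E Y(U)\le m-b'+o(t)$. The sums $Y(U)$ and
$Y(W)$ differ on only $o(L^{d-1})$ cells, so $\Var Y(U)\sim\sigma^2$ by
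Lemma~\ref{L:local}(ii). For large $n$, \eqref{sandwich} and \eqref{gauss} now give
\begin{align*}
\P(\rho\le m-t)&\ge\P(\cF_0)\P(Y(U)\le\E Y(U)-w')-\P(Z>\eps t/2)\\
&\ge\exp[-(\lambda^2+o(1))\Phi]-2e^{-\eps t/2}.
\end{align*}
The last term is negligible because $\Phi=o(t)$. Letting $\eps\downarrow0$ in the two
bounds proves \eqref{moddown}. \qed

\section{Many records: proof of Theorem~\ref{T:many}}\label{S:many}

\subsection{The far tail}

\begin{lemma}\label{L:far}
Let $k$ be an integer, let $x:=k/m$, and let $n$ be large. Then, with $C$ depending
only on $d$,
\begin{align}
-\ln\P(\rho\ge k)&\ge\frac k{d-1}(\ln x-\ln\ln x-C)&&\text{if }x\ge3,\label{far1}\\
-\ln\P(\rho\ge k)&\le\frac k{d-1}(\ln x+C)&&\text{if }1\le x\le\sqrt n.\label{far2}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta\ge0$. By Lemma~\ref{L:column}, a cube $Q$ of side $e^{-\theta}/(2c_0)$
satisfies $\E e^{\theta M(Q)}\le2e^\theta$. At most $Cme^{(d-1)\theta}$ disjoint cubes
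of this size are needed to cover $\Delta_{2L}$. The number of points of $\eta\cap W$
positioned outside them is Poisson with mean $o(1)$. By independence,
\[
\ln\E e^{\theta\rho}\le Cm(1+\theta)e^{(d-1)\theta}.
\]
Chernoff's bound with $e^{(d-1)\theta}=x/\ln x$ gives \eqref{far1}.

For \eqref{far2}, put $b:=\ln x\le L/2$ and $\ell:=cx^{-1/(d-1)}$. If $c$ is small
enough, then $\Delta_{L/2}$ contains $k$ cubes of side $\ell$, any two of which are
separated by at least $\ell$ in some coordinate. Positions in distinct cubes then
satisfy $\|u-u'\|\ge\ell$. The product of each cube with the height interval
$(-b,-b+\ell)$ is a box in $W$ of mass at least
$\ell^de^{b-\ell}\ge c'x^{-1/(d-1)}$.

Suppose that each box contains exactly one point of $\eta$, and that $W\cap\{h>-b\}$
contains no other point. By \eqref{dom}, all $k$ points are then maxima. By
\eqref{mass}, this event has probability at least $(c'x^{-1/(d-1)})^ke^{-Ck}$.
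\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:many}(b)]
The upper bound on $\P(r_n\ge k)$ follows from \eqref{far1} and
Lemma~\ref{L:depois}(iii). If $k\le n^{1/7}$, the lower bound follows from
\eqref{far2} and Lemma~\ref{L:depois}(i). If $k>n^{1/7}$, then $\ln k\sim\ln(k/m)$,
and we use $\P(r_n\ge k)\ge\P(r_k=k)$ together with \eqref{Bright}.
\end{proof}

\subsection{The rate function}
For $\ell=1,2,4,\dots$, let $Q^\ell$ be the cube $[0,\ell)^{d-1}$. For $\theta\ge0$
put
\[
\Lambda_\ell(\theta):=\ell^{-(d-1)}\ln\E e^{\theta M(Q^\ell)} .
\]
By subadditivity and independence, $\Lambda_{2\ell}\le\Lambda_\ell$. So we may define
\begin{equation}\label{I}
\Lambda(\theta):=\lim_{\ell\to\infty}\Lambda_\ell(\theta),\qquad
I_d(x):=\sup_{\theta\ge0}[\theta x-\Lambda(\theta)].
\end{equation}
The function $\Lambda$ is finite, nonnegative, and convex. The function $I_d$ is
convex and nondecreasing.

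\begin{proof}[Proof of Theorem~\ref{T:many}(a)]
\emph{Upper bound.} Fix $\ell$, and cover $\Delta_{L+\sqrt L}$ by
$(1+o(1))m\ell^{-(d-1)}$ disjoint translates of $Q^\ell$. The number of points of
$\eta\cap W$ positioned elsewhere is Poisson with mean $o(1)$. Hence
$\ln\E e^{\theta\rho}\le(\Lambda_\ell(\theta)+o(1))m$. Let $\ell\to\infty$ and use
Chernoff's bound to get
\[
\limsup_{n\to\infty}m^{-1}\ln\P(\rho\ge xm)\le-I_d(x).
\]
Comparison with \eqref{far2} shows that $I_d(x)<\infty$ for every $x\ge1$.
Consequently $I_d$ is continuous on $(1,\infty)$, and $\Lambda(\theta)/\theta\to\infty$
as $\theta\to\infty$.

\smallskip\noindent\emph{Lower bound.}
Take $\ell$ large and $T:=\sqrt\ell$. Call a cell of $Q^\ell$ \emph{inner} if its
distance from the complement of $Q^\ell$ exceeds $CT$. Let $N_\ell$ count the maxima
of $\eta\cap\{h\le T\}$ that have height at least $-\sqrt T$ and position in an inner
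cell. We choose $C$ so large that no point of height at most $T$ positioned outside
$Q^\ell$ can dominate such a location. Then $N_\ell$ is determined by the points in
$Q^\ell\times[-\sqrt T,T]$, and it has all exponential moments.

A maximum of the column over $Q^\ell$ is counted by $N_\ell$ if its cell is inner and
not bad. Therefore $M(Q^\ell)\le N_\ell+N'_\ell$, where $N'_\ell$ is the sum of $Z_a$
over the inner cells plus the sum of $M_a$ over the other cells of $Q^\ell$. By
independence, \eqref{Za}, and Lemma~\ref{L:column}, for each fixed $\theta\ge0$ we
have
\[
\ln\E e^{\theta N'_\ell}=O(\ell^{d-1}e^{-T/2}+T\ell^{d-2})=o(\ell^{d-1}).
\]
Put $\widetilde\Lambda_\ell(\theta):=\ell^{-(d-1)}\ln\E e^{\theta N_\ell}$. For $p>1$,
H\"older's inequality gives
$p\Lambda_\ell(\theta/p)\le\widetilde\Lambda_\ell(\theta)+o(1)$. Letting
$\ell\to\infty$ and then $p\downarrow1$, we obtain
\begin{equation}\label{liminf}
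\liminf_{\ell\to\infty}\widetilde\Lambda_\ell(\theta)\ge\Lambda(\theta),
\qquad\theta\ge0 .
\end{equation}

Fix $x'>x$, and put
$\widetilde I_\ell:=\sup_{\theta\ge0}[\theta x'-\widetilde\Lambda_\ell(\theta)]$.
Choose $\theta_0$ with $\Lambda(\theta_0)>\theta_0x'$. By \eqref{liminf} and
convexity, for large $\ell$ the supremum may be restricted to $[0,\theta_0]$. Each
$\widetilde\Lambda_\ell$ is nondecreasing, so \eqref{liminf} on a fine finite grid in
$[0,\theta_0]$ yields $\limsup_\ell\widetilde I_\ell\le I_d(x')$.

Now fix $\ell$, and place $(1+o(1))m\ell^{-(d-1)}$ disjoint translates of $Q^\ell$ in
the interior of $\Delta_{L-\sqrt T}$. They carry independent copies of $N_\ell$. The
event that $W$ contains no high point is independent of these copies and has
probability at least $\exp(-Cme^{-T})$. On that event, $\rho$ is at least the sum of
the copies. Cram\'er's theorem \cite[Section~2.2]{DZ} therefore gives
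\[
\liminf_{n\to\infty}m^{-1}\ln\P(\rho\ge xm)\ge-\widetilde I_\ell-Ce^{-\sqrt\ell}.
\]
Let $\ell\to\infty$ and then $x'\downarrow x$.

\smallskip\noindent\emph{Behavior of $I_d$.}
Lemma~\ref{L:far} now gives $I_d(x)\sim x\ln x/(d-1)$ as $x\to\infty$. Given
$x_i\downarrow1$, choose $n_i$ increasing so rapidly that, at $n=n_i$, we have
$(x_i-1)m/\sigma\ge i$ and
\[
|m^{-1}\ln\P(\rho\ge x_im)+I_d(x_i)|\le(x_i-1)^3 .
\]
Then \eqref{modup} shows that $I_d(x_i)\sim(x_i-1)^2/(2\omega_d)$. Since $I_d$ is
convex and nondecreasing, it is positive and strictly increasing on $(1,\infty)$.
\end{proof}

\section{Records set and records broken}\label{S:broken}

Because $R_n(d)$ has the law of $r_n(d+1)$, Theorems \ref{T:few}(a), \ref{T:many},
and \ref{T:mod} hold for the number of records set in any dimension $d\ge2$, with $d$
replaced by $d+1$. The number of broken records has the same large deviation rates.

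\begin{corollary}
Let $d\ge2$ and $\mu_n:=\E R_n(d)$. Then
\begin{align*}
\P(\beta_n(d)\le x\mu_n)&=n^{-J_{d+1}(x)+o(1)}&&\text{if }0<x<1,\\
\P(\beta_n(d)\ge x\mu_n)&=\exp[-(I_{d+1}(x)+o(1))\mu_n]&&\text{if }x>1.
\end{align*}
\end{corollary}

\begin{proof}
The proofs of \eqref{far1} and Lemma~\ref{L:depois}(iii) apply also when $d=2$. They
give $\P(r_n(d)\ge\eps\mu_n)\le\exp(-c\mu_n\ln L)$ for each $\eps>0$, which is
negligible in both estimates. Off this event,
$R_n(d)-\eps\mu_n\le\beta_n(d)\le R_n(d)$. Now use the continuity of $J_{d+1}$ and
$I_{d+1}$.
\end{proof}

We close with the explicit form of Theorem~\ref{T:few}(a) for bivariate records.

\begin{corollary}
Let $R_n=R_n(2)$ and $\omega:=1+\pi^2/3$. If $3/4<x<1$, then, with $s=\sqrt{1-x}$,
\[
\P(R_n\le x\E R_n)\sim\frac{(1-2s)^2}2
\exp\Bigl[\frac{\omega x}{4(1-x)}-\gamma(1+s)\Bigr](\ln n)^2\,n^{-s}.
\]
If $0<x<3/4$, then, with $s=2-\sqrt{3x}$,
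\[
\P(R_n\le x\E R_n)\sim\frac{2\pi\sqrt x}3
\exp\Bigl[\frac{3\omega}4-\gamma(1+s)\Bigr](\ln n)\,n^{-s}.
\]
\end{corollary}

\begin{proof}
For $d=3$ we have $V(s)=s^2$ on $[0,1/2]$ and $V(s)=1-(2-s)^2/3$ on $[1/2,2]$. Also
$\chi=2$. Substitute into \eqref{C}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} A.~Akopyan, A.~Balitskiy, and M.~Grigorev.
On the circle covering theorem by A.~W. Goodman and R.~E. Goodman.
\emph{Discrete Comput. Geom.} 59 (2018), 1001--1009.

\bibitem{BCHL} Z.-D. Bai, C.-C. Chao, H.-K. Hwang, and W.-Q. Liang.
On the variance of the number of maxima in random vectors and its applications.
\emph{Ann. Appl. Probab.} 8 (1998), 886--895.

\bibitem{BDHT} Z.-D. Bai, L.~Devroye, H.-K. Hwang, and T.-H. Tsai.
Maxima in hypercubes. \emph{Random Structures Algorithms} 27 (2005), 290--309.

\bibitem{BS} O.~Barndorff-Nielsen and M.~Sobel.
On the distribution of the number of admissible points in a vector random sample.
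\emph{Theory Probab. Appl.} 11 (1966), 249--269.

\bibitem{Bar} Yu.~Baryshnikov.
Supporting-points processes and some of their applications.
\emph{Probab. Theory Related Fields} 117 (2000), 163--182.

\bibitem{BIJM} C.~Bhattacharjee, A.~Ilienko, B.~Jin, and I.~Molchanov.
From Gaussian to stable and back: Non-Pareto points in growing dimension.
arXiv:2611.01096, 2026.

\bibitem{BM} C.~Bhattacharjee and I.~Molchanov.
Gaussian approximation for sums of region-stabilizing scores.
\emph{Electron. J. Probab.} 27 (2022); arXiv:2101.05103.

\bibitem{BCK} M.~Biskup, L.~Chayes, and R.~Koteck\'y.
On the formation/dissolution of equilibrium droplets.
\emph{Europhys. Lett.} 60 (2002), 21--27.

\bibitem{Bri} G.~Brightwell.
Random $k$-dimensional orders: width and number of linear extensions.
\emph{Order} 9 (1992), 333--342.

\bibitem{DZ} A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

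\bibitem{ERS} P.~Eichelsbacher, M.~Rai\v c, and T.~Schreiber.
Moderate deviations for stabilizing functionals in geometric probability.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 89--128.

\bibitem{EPP} A.~Elvey Price and M.~Park.
The limit shape of uniform random antichains in $[0,1]^d$. arXiv:2611.30371, 2026.

\bibitem{FMN} V.~F\'eray, P.-L. M\'eliot, and A.~Nikeghbali.
\emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.

\bibitem{Fill} J.~A. Fill.
Breaking multivariate records. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{FN} J.~A. Fill and D.~Q. Naiman.
The Pareto record frontier. \emph{Electron. J. Probab.} 25 (2020), Paper No.~92.

\bibitem{LP} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Nag} A.~V. Nagaev.
Integral limit theorems taking large deviations into account when Cram\'er's
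condition does not hold.~I. \emph{Theory Probab. Appl.} 14 (1969), 51--64.

\bibitem{SY} T.~Sepp\"al\"ainen and J.~E. Yukich.
Large deviation principles for Euclidean functionals and other nearly additive
processes. \emph{Probab. Theory Related Fields} 120 (2001), 309--345.

\end{thebibliography}
\end{document}
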